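\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\bf\Large A sharp Nagumo-type criterion for the regularity of fully nonlinear elliptic PDEs with unbounded Hamiltonians}
\author{Claude}
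\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We determine how singular a coefficient $\mu$ may be if a gradient term $\mu(x)|Du|^m$, $m>1$, is to leave unchanged the interior regularity of bounded $L^p$-viscosity solutions of fully nonlinear uniformly elliptic equations. In terms of $\K(r)=r^{1-n/q}\sup_x\|\mu\|_{L^q(B_r(x))}$, the exact condition is $\int_0^1\K(r)^{-1/(m-1)}dr=\infty$.

Under this condition we prove optimal H\"older, borderline, $C^{1,\alpha}$ and $W^{1,p^*}$ estimates, and $W^{2,p}$ estimates for convex operators. This covers the critical exponent $m=2-n/q$ and quadratic growth with exponentially integrable coefficients, and it answers a question of da Silva and Nornberg. Whenever the condition fails, we construct a coefficient with no larger $\K$ and a solution which is not H\"older continuous, already for the Laplacian. We also obtain an $n$-dimensional Nagumo inequality for general measurable Hamiltonians.

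\medskip
\noindent{\bf Keywords.} Regularity; fully nonlinear PDEs; Nagumo condition; unbounded coefficients; viscosity solutions.

\medskip
\noindent{\bf MSC2020.} 35J60, 35B65, 35D40.}

\section{Introduction}

This paper concerns the interior regularity of bounded $L^p$-viscosity solutions of
\begin{equation}\label{eq}
F(x,Du,D^2u)=f(x)\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $n\ge2$, and $f\in L^p(\Omega)$ with $p_0<p<\infty$. Here $p_0\in[n/2,n)$ is the exponent of Escauriaza \cite{Esc}. The operator is uniformly elliptic, and its dependence on the gradient is controlled by a Hamiltonian such as $b(x)|Du|+\mu(x)|Du|^m$.

Without gradient terms the regularity theory is well understood, through the work of Caffarelli \cite{Caf}, Escauriaza \cite{Esc}, \'Swi\k{e}ch \cite{Sw97}, Teixeira \cite{Tei}, and Daskalopoulos, Kuusi and Mingione \cite{DKM}. For superlinear terms, Koike and \'Swi\k{e}ch \cite{KS1,KS2} established existence results and weak Harnack inequalities. Quadratic growth with a \emph{bounded} coefficient $\mu$ was treated in \cite{Sir10,Nor,Sw20,LWZ,Gof}.

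The closest earlier work is that of da Silva and Nornberg \cite{dSN}. They proved $C^{0,2-n/p}$, Log-Lipschitz and $C^{1,\alpha}$ estimates for $\mu\in L^q$, assuming that $q(2-m)>n$ if $1<m<2$ and that $q=\infty$ if $m=2$. They suggested that such a restriction may be necessary, and they left open whether $W^{1,p}$ estimates hold when $m>1$; see \cite[Sections 1 and 6.2]{dSN}. For strong solutions of $\Delta u=f(x,u,Du)$ with data in $L^p$, $p>n$, Pohozaev \cite{Poh} had obtained a priori estimates up to and including $m=2-n/p$, and had shown that this exponent is exact in the Lebesgue scale.

We show that the true threshold lies beyond the critical exponent. It is an integral condition, of the kind that Nagumo \cite{Nag} introduced for ordinary differential equations.

\smallskip

We now list the hypotheses. Let $\M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. The function $F$ is measurable, and $G(x,X):=F(x,0,X)$. All data are extended by zero outside $\Omega$.

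\begin{itemize}
\item[(A1)] ({\bf Structure}) For all $x\in\Omega$, $\xi\in\R^n$ and symmetric matrices $X,Y$,
\begin{gather}
G(x,0)=0,\qquad \M^-(X-Y)\le G(x,X)-G(x,Y)\le\M^+(X-Y),\label{ell}\\
|F(x,\xi,X)-G(x,X)|\le H(x,|\xi|),\notag
\end{gather}
where $H(x,t)$ is measurable in $x$ and nondecreasing in $t$.

\item[(A2)] ({\bf Power Hamiltonian}) $H(x,t)=b(x)t+\mu(x)t^m$, where $m>0$, $b\in L^\varrho_+(\Omega)$, $\mu\in L^q_+(\Omega)$, the exponents $\varrho,q$ are finite, and
\[
\frac1\varrho+\frac1{p^\sharp}\le\frac1p,\qquad \frac1q+\frac m{p^\sharp}\le\frac1p .
\]
Here $p^\sharp=p^*=\frac{np}{n-p}$ if $p<n$, $p^\sharp$ is some finite number if $p=n$, and $p^\sharp=\infty$ if $p>n$. If $m=1$ we take $\mu=0$.

\item[(A3)] ({\bf Small oscillation}) With $\beta(x,y)=\sup_{X\ne0}|G(x,X)-G(y,X)|/\|X\|$, there is $r_0>0$ such that
\[
\fint_{B_r(y)\cap\Omega}\beta(x,y)\,dx\le\theta\qquad\text{for all }y\in\Omega,\ r\le r_0 .
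\]
\end{itemize}

The inequalities in (A2) just say that $H(x,|D\varphi|)\in L^p$ for $\varphi\in W^{2,p}$. They amount to $\varrho,q\ge p$ if $p>n$, and to $\varrho,q>n$ if $p=n$. If $p<n$ they read $\varrho\ge n$ and $\frac nq\le1-(m-1)(\frac np-1)$. In particular $q>n$ whenever $m>1$. Define
\[
\K_\mu(r)=r^{1-n/q}\sup_{x\in\R^n}\|\mu\|_{L^q(B_r(x))},\qquad r>0 .
\]
In the superlinear regime we add one assumption, which is understood to hold if $\mu=0$.
\begin{itemize}
\item[(N)] ({\bf Nagumo condition}) $\displaystyle\int_0^1\K_\mu(r)^{-\frac1{m-1}}\,dr=\infty$.
\end{itemize}

As in \cite{dSN}, the estimates are expressed through $W=\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(\Omega)}$. If $m<1$ we add $\|\mu\|_{L^q(\Omega)}^{1/(1-m)}$ to $W$, and if $m>1$ we fix a bound $W\le W_0$. We denote by $\bar\alpha$ the exponent in Proposition \ref{known}(i). Throughout, $\alpha\in(0,\bar\alpha)$ is fixed, with $\alpha\le1-n/p$ if $p>n$. A constant is \emph{universal} if it depends only on $n,p,\lambda,\Lambda,\alpha$.

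\begin{teo}[{\bf Optimal regularity}]\label{main}
Assume (A1), (A2), and also (N) if $m>1$. There is a universal $\theta>0$ such that, if (A3) holds, every bounded $L^p$-viscosity solution of \eqref{eq} satisfies the following in each $\Omega'\subset\subset\Omega$.
\begin{enumerate}[(i)]
\item If $p<n$, then $\|u\|_{W^{1,p^*}(\Omega')}+\|u\|_{C^{0,2-n/p}(\overline{\Omega'})}\le CW$.
\item If $p=n$, then $\|u\|_{W^{1,Q}(\Omega')}\le C_QW$ for every $Q<\infty$, and
\[
|u(x)-u(y)|\le CW|x-y|\big(1+\big|\log|x-y|\big|\big)^{1-1/n}\qquad\text{for }x,y\in\Omega'.
\]
\item If $p>n$, then $\|u\|_{C^{1,\alpha}(\overline{\Omega'})}\le CW$.
\item If $G$ is convex or concave in $X$, then $\|u\|_{W^{2,p}(\Omega')}\le CW$.
\end{enumerate}
The constant $C$ depends on $\lambda,\Lambda,n$, the exponents, $r_0$, $\operatorname{diam}\Omega$, $\dist(\Omega',\partial\Omega)$ and $\|b\|_{L^\varrho}$, and on the modulus of integrability of $b^n$ if $\varrho=n$. If $m>1$, it also depends on $W_0$ and on a positive nondecreasing majorant of $\K_\mu$ satisfying (N).
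\end{teo}

Condition (N) cannot be weakened at all.

\begin{teo}[{\bf Necessity}]\label{sharp}
Let $m>1$, let $p,q$ be as in (A2), and suppose that $\mu\in L^q_+(\Omega)$ does not satisfy (N). Consider the equation
\begin{equation}\label{model}
\Delta u+a(x)|Du|^m=0\quad\text{in }B_1,\qquad\text{with }\ \K_a\le\K_\mu\ \text{ on }(0,1].
\end{equation}
\begin{enumerate}[(i)]
\item For some such $a$, there is an $L^p$-viscosity solution $u\in C(\overline B_1)$ which is not H\"older continuous at the origin, with any exponent.
\item For some sequence of such $a_j\in L^\infty(B_1)$, there are uniformly bounded strong solutions $u_j\in C^{1,1}(\overline B_1)$ which are not equicontinuous at the origin.
\end{enumerate}
\end{teo}

\begin{rmk}\label{range}
Let $m>1$. Condition (N) holds whenever
\begin{equation}\label{log}
\K_\mu(r)\le C\big(r\log(e/r)\big)^{m-1}\qquad\text{for }r\le1 .
\end{equation}
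This includes the following cases.
\begin{enumerate}[(a)]
\item $q(2-m)\ge n$. More generally, $m<2$ and $\mu$ lies in weak $L^{n/(2-m)}$, with a norm of any size. Here $\K_\mu(r)\le Cr^{m-1}$.
\item $m=2$ and $e^{c\mu}\in L^1(\Omega)$ for some $c>0$, by Jensen's inequality. In particular $\mu$ may be the restriction of any BMO function.
\item $m\le2$ and $\mu\le C|x|^{m-2}\log^{m-1}(e+1/|x|)$.
\end{enumerate}
On the other hand, suppose $q(2-m)<n$ and $0\in\Omega$. Then (N) fails for $\mu=|x|^{-\kappa}$ with $\max\{2-m,0\}<\kappa<n/q$. It also fails for the function in (c) if the power of the logarithm is raised. For $m>2$ it fails unless $\mu=0$. Thus the exact range in the Lebesgue scale is $q(2-m)\ge n$.
\end{rmk}

The hypotheses of \cite[Theorems 1.3, 1.5 and 1.6]{dSN} imply ours, after lowering any infinite exponent. Besides enlarging the range of coefficients, Theorem \ref{main} answers the question on $W^{1,p}$ estimates, with the endpoint $p^*$ included. It also replaces the Log-Lipschitz modulus by the one which is optimal for the Laplacian \cite{BW}. It allows $\varrho=n$ when $p<n$ (compare \cite{Kry} for linear growth), and it does not require $q>n$ when $m<1$ and $p<n$. No continuity of $F$ in the gradient is used.

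For merely measurable operators, (N) is still the exact condition for an a priori modulus of continuity.

\begin{teo}[{\bf Measurable operators}]\label{meas}
Assume (A1), (A2) with $m>1$, and (N). Then bounded $L^p$-viscosity solutions of \eqref{eq} satisfy $|u(x)-u(y)|\le W\omega(|x-y|)$ in $\Omega'\subset\subset\Omega$. The modulus of continuity $\omega$ depends on the same quantities as $C$ in Theorem \ref{main}, except $r_0$. If \eqref{log} holds, one can take $\omega(r)=Cr^{\alpha_0}$ with a universal $\alpha_0>0$.
\end{teo}

When $p>n$ the Hamiltonian need not be a power. For $t>0$, set
\[
R(t)=\sup\Big\{r\in(0,1]:\ r^{1-n/p}\sup_{x\in\R^n}\big\|H(\cdot,t)+|f|\big\|_{L^p(B_r(x))}\le t\Big\}.
\]

\begin{teo}[{\bf Nagumo inequality}]\label{nagumo}
Let $p>n$. Assume (A1) with $H(\cdot,t)\in L^p(\Omega)$ for all $t$, and (A3) with the $\theta$ of Theorem \ref{main}. If $\int_0^\infty R(t)\,dt=\infty$, then every $L^p$-viscosity solution of \eqref{eq} belongs to $C^{1,\alpha}_{\rm loc}(\Omega)$. Moreover, for a universal $C$,
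\begin{equation}\label{nagineq}
\int_0^{|Du(x_0)|/C}\min\{R(t),d\}\,dt\le C\osc_{B_d(x_0)}u\qquad\text{whenever }\overline B_d(x_0)\subset\Omega,\ d\le r_0 .
\end{equation}
\end{teo}

If $H(x,t)+|f(x)|\le\psi(t)$ with $\psi$ nondecreasing, then $R(t)\ge\min\{1,ct/\psi(t)\}$. The hypothesis then follows from the classical condition $\int^\infty t\,dt/\psi(t)=\infty$, which is sharp already in one variable and allows $\psi(t)=t^2\log(e+t)$. This integral also governs boundary gradient bounds \cite{Ser}. For equations independent of $x$, such bounds can be approached by doubling of variables \cite{IL}. The point of Theorem \ref{nagumo} is that the dependence on $x$ is measurable and unbounded.

\smallskip

The idea of the proofs is that a viscosity solution only meets the gradients of its test functions. On a ball of radius $r$, the Hamiltonian is a small perturbation for slopes up to about $t(r)=\K_\mu(r)^{-1/(m-1)}$, however large the solution is. This gives an alternative. Either the oscillation of $u$ is at most $r\,t(r)$, and then $u$ is regular, or halving the radius lowers the oscillation by a fixed multiple of $r\,t(r)$. Under (N) the second case cannot persist.

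Several ingredients are borrowed. Restricting the class of test functions is an idea of Savin \cite{Sav}, and the opposite regime of large gradients is studied in \cite{IS}. Strong solutions of extremal equations serve as correctors, as in \cite{CCKS,KS1,KS2}. The iteration is Caffarelli's \cite{Caf}, and the potential comes from \cite{DKM}.

Two limitations should be stated. All our estimates are interior. Also, Theorem \ref{sharp} concerns the class of coefficients with a given bound on $\K$, and it allows $a$ to change sign. For coefficients of one sign we prove necessity only in the Lebesgue scale and for $n\ge3$ (Example \ref{signed}).

Section \ref{s2} collects known results. Section \ref{s3} contains the oscillation and approximation lemmas, and Section \ref{s4} treats the case of small oscillation. Theorems \ref{main}, \ref{meas} and \ref{nagumo} are proved in Section \ref{s5}, and Theorem \ref{sharp} in Section \ref{s6}.

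\section{Preliminaries}\label{s2}

\begin{defin}[\cite{CCKS}]
A function $u\in C(\Omega)$ is an $L^p$-viscosity solution of \eqref{eq} if the following holds for every open $U\subset\Omega$, $\eps>0$ and $\varphi\in W^{2,p}_{\rm loc}(U)$. If $F(x,D\varphi,D^2\varphi)\le f-\eps$ a.e.\ in $U$, then $u-\varphi$ has no local maximum in $U$. If $F(x,D\varphi,D^2\varphi)\ge f+\eps$ a.e.\ in $U$, then $u-\varphi$ has no local minimum in $U$.
\end{defin}

We call $G$ \emph{elliptic} if it satisfies \eqref{ell}. Its function $\beta$ is then universally bounded. We say that $G$ has \emph{oscillation at most $\theta$ in $B_1$} if $\fint_{B_r(y)\cap B_1}\beta(x,y)\,dx\le\theta$ for all $y\in\overline B_1$ and $r\le1$.

Fix $s=\frac12(p_0+\min\{p,n\})$, so that $p_0<s<\min\{p,n\}$. A function $g$ given on a ball is always extended by zero, and we set
\[
\I g(x)=\int_0^\infty\Big(\fint_{B_\rho(x)}|g|^s\Big)^{1/s}d\rho .
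\]
The operator $\I$ is monotone on nonnegative functions, subadditive and positively homogeneous.

\begin{lem}\label{pot}
If $g\in L^p(B_1)$, then $\I g\ge c\|g\|_{L^s(B_1)}$ in $B_1$, and $\|\I g\|_{L^{p^\sharp}(B_1)}\le C\|g\|_{L^p(B_1)}$. For $p=n$ this holds with every finite $p^\sharp$, and $C$ depends on $p^\sharp$.
\end{lem}

\begin{proof}
The lower bound comes from the range $2<\rho<3$. The integrand of $\I g(x)$ is bounded by each of
\[
A(x):=(\mathsf M|g|^s(x))^{1/s},\qquad C\rho^{-n/p}\|g\|_{L^p},\qquad C\rho^{-n/s}\|g\|_{L^s},
\]
where $\mathsf M$ is the Hardy--Littlewood maximal operator. If $p>n$, use the second bound for $\rho<1$ and the third for $\rho>1$. If $p<n$, the first two bounds give Hedberg's inequality \cite{Hed}, namely $\I g\le C\|g\|_{L^p}^{p/n}A^{1-p/n}$. We conclude by the maximal theorem in $L^{p/s}$. If $p=n$, apply the previous case with an exponent in $(s,n)$ close to $n$.
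\end{proof}

\begin{prop}\label{known}
The following hold with universal constants.
\begin{enumerate}[(i)]
\item \cite[Corollary 5.7]{CC} There is $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ such that, if $G=G(X)$ is elliptic, viscosity solutions of $G(D^2v)=0$ in $B_1$ satisfy $\|v\|_{C^{1,\bar\alpha}(\overline B_{1/2})}\le C\|v\|_{L^\infty(B_1)}$.

\item \cite{Esc,CCKS} If $w\in W^{2,s}(B_1)$ and $\M^+(D^2w)\ge-g$ a.e., then $\sup_{B_1}w\le\sup_{\partial B_1}w+C\|g^+\|_{L^s(B_1)}$.

\item \cite[Theorem 4.6]{Win} There is $\theta_*>0$ with the following property. Let $G$ be elliptic, convex or concave in $X$, with oscillation at most $\theta_*$ in $B_1$. For $g\in L^p(B_1)$ there is a unique $w\in W^{2,p}(B_1)$ with $G(x,D^2w)=g$ a.e.\ and $w=0$ on $\partial B_1$. It satisfies $\|w\|_{W^{2,p}}\le C\|g\|_{L^p}$ and $\|w\|_{W^{2,s}}\le C\|g\|_{L^s}$. For $G=\M^\pm$ this holds for every $p\in(p_0,\infty)$.

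\item \cite[Theorem 1.2]{DKM} In the setting of (iii), with $\theta_*$ small enough, at Lebesgue points $x$ of $Dw$ with $B_r(x)\subset B_1$,
\[
|Dw(x)|\le C\int_0^r\Big(\fint_{B_\rho(x)}|g|^s\Big)^{1/s}d\rho+C\Big(\fint_{B_r(x)}|Dw|^{s^*}\Big)^{1/s^*},\qquad s^*=\tfrac{ns}{n-s}>n .
\]

\item \cite[Theorem 3.1]{Sir18} There is $\eps_0>0$ such that, if $g\in L^\infty_+(B_1)$ and $w\ge0$ is a strong solution of $\M^-(D^2w)=-g$ in $B_1$, then $\inf_{B_{1/2}}w\ge c(\int_{B_1}g^{\eps_0})^{1/\eps_0}$.
\end{enumerate}
\end{prop}

The interior estimate (v) goes back to Krylov; see the discussion in \cite{Sir18}. Combining (iii), (iv), the Sobolev embedding and the lower bound in Lemma \ref{pot}, the solution in (iii) satisfies
\begin{equation}\label{gradpot}
|Dw|\le C_d\,\I g\quad\text{a.e. in }B_{1-d},\qquad 0<d<1 .
\end{equation}

For $g\in L^p_+(B_1)$, the \emph{corrector} of $g$ is the solution $w\in W^{2,p}(B_2)$ of $\M^+(D^2w)=-g$ in $B_2$ with $w=0$ on $\partial B_2$. By (ii) and \eqref{gradpot}, rescaled, there is a universal $C_*\ge1$ such that
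\begin{equation}\label{corr}
0\le w\le C_*\|g\|_{L^s(B_1)},\qquad |Dw|\le C_*\I g\quad\text{a.e. in }B_1 .
\end{equation}

\section{The essential tools}\label{s3}

\subsection{Equations below a gradient threshold}

\begin{defin}
Let $G$ be elliptic on a ball $B$, let $g\in L^p_+(B)$, and let $T\ge0$ be measurable and finite a.e. We write $u\in\Sc_B(G,g,T)$ if $u\in C(\overline B)$ and the following holds for every open $U\subset B$, $\eps>0$ and $\varphi\in W^{2,p}_{\rm loc}(U)$ with $|D\varphi|\le T$ a.e.\ in $U$:
\begin{itemize}
\item if $G(x,D^2\varphi)\le-g-\eps$ a.e.\ in $U$, then $u-\varphi$ has no local maximum in $U$;
\item if $G(x,D^2\varphi)\ge g+\eps$ a.e.\ in $U$, then $u-\varphi$ has no local minimum in $U$.
\end{itemize}
\end{defin}

The next three properties are immediate from the definitions.
\begin{itemize}
\item[(S1)] Let $u$ solve \eqref{eq} under (A1), and let $\overline B\subset\Omega$. If $H(x,T(x))+|f(x)|\le g(x)$ a.e.\ in $B$, then $u\in\Sc_B(G,g,T)$.

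\item[(S2)] Membership persists if $B$ or $T$ is made smaller. If $u\in\Sc_B(G,g,T)$, then $-u$ belongs to the same class for the operator $-G(x,-X)$. Also, $u-\ell\in\Sc_B(G,g,T-|D\ell|)$ for affine $\ell$ with $|D\ell|\le T$.

\item[(S3)] For $B=B_r(x_0)$ and $t>0$, put
\[
\tilde u(x)=\frac{u(x_0+rx)}{rt},\qquad\tilde G(x,X)=\frac rt\,G\Big(x_0+rx,\frac trX\Big),\qquad\tilde g(x)=\frac rt\,g(x_0+rx).
\]
Then $\I\tilde g(x)=t^{-1}\I g(x_0+rx)$, and $u\in\Sc_B(G,g,T)$ implies $\tilde u\in\Sc_{B_1}(\tilde G,\tilde g,t^{-1}T(x_0+r\,\cdot))$. The operator $\tilde G$ is elliptic, with $\tilde\beta(x,y)=\beta(x_0+rx,x_0+ry)$.
\end{itemize}
Restricting $g$ to a smaller ball only decreases $\I g$. Hence thresholds of the form $L+C\,\I g$ pass to smaller balls.

\subsection{Oscillation Lemma}

The next lemma requires no smallness of $u$ and no regularity of $G$.

\begin{lem}\label{osc}
Let $L>0$ and $u\in\Sc_{B_1}(G,g,L+C_*\I g)$. Then, with universal $c\in(0,1)$ and $C$,
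\[
\osc_{B_{1/2}}u\le\osc_{B_1}u-c\min\Big\{\osc_{B_1}u,\,L\Big\}+C\|g\|_{L^s(B_1)} .
\]
\end{lem}

\begin{proof}
Let $\omega=\osc_{B_1}u>0$. By (S2) we may assume that $\inf_{B_1}u=0$ and that $A=\{x\in B_{1/2}:u(x)\ge\omega/2\}$ satisfies $|A|\ge|B_{1/2}|/2$.

Let $w_1$ solve $\M^-(D^2w_1)=-\mathbf 1_A$ in $B_1$ with $w_1=0$ on $\partial B_1$. By Proposition \ref{known}(ii), (iii) and (v),
\[
w_1\ge0,\qquad\|w_1\|_{L^\infty}+\|Dw_1\|_{L^\infty}\le C_1,\qquad w_1\ge c_1\ \text{ in }B_{1/2}.
\]
Let $w_2$ be the corrector of $g+\eps$, and set
\[
\varphi=\kappa w_1-w_2,\qquad\kappa=\frac{\min\{\omega,L\}}{4C_1}.
\]
For small $\eps>0$, \eqref{corr} gives $|D\varphi|\le L/4+C_*\I g+C\eps\le L+C_*\I g$. Moreover, $\varphi\le\omega/4$ in $B_1$ and $\varphi\le0\le u$ on $\partial B_1$.

Suppose that $u-\varphi$ has a negative minimum. It is attained in the open set $U=\{x\in B_1:u<\omega/2\}$, which does not meet $A$. Almost everywhere in $U$,
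\[
G(x,D^2\varphi)\ge\M^-(D^2\varphi)\ge\kappa\M^-(D^2w_1)-\M^+(D^2w_2)=g+\eps .
\]
This contradicts the definition of the class. Hence $u\ge\varphi\ge c_1\kappa-C_*\|g+\eps\|_{L^s(B_1)}$ in $B_{1/2}$. Let $\eps\to0$.
\end{proof}

\subsection{Approximation Lemma}

\begin{lem}\label{approx}
There are universal constants $\gamma\in(0,1/4]$, $\delta_0>0$ and $C_0,L_0\ge1$ with the following property. If $v\in\Sc_{B_1}(G,g,L_0+C_*\I g)$ and
\[
\|v\|_{L^\infty(B_1)}\le1,\qquad\|g\|_{L^s(B_1)}\le\delta_0,\qquad\fint_{B_1}\beta(x,0)\,dx\le\delta_0,
\]
then there is an affine function $\ell$ with $|D\ell|\le C_0$ and $\|v-\ell\|_{L^\infty(B_\gamma)}\le\frac12\gamma^{1+\alpha}$.
\end{lem}

\begin{proof}
By Proposition \ref{known}(i) there is $C_0$ such that, if $|v|\le1$ and $v$ solves an elliptic equation $\bar G(D^2v)=0$ in $B_{1/2}$, then its tangent plane $\ell$ at $0$ satisfies $|D\ell|\le C_0$ and $|v-\ell|\le C_0|x|^{1+\bar\alpha}$ in $B_{1/4}$. Choose $\gamma\le1/4$ with $C_0\gamma^{\bar\alpha}\le\gamma^\alpha/4$.

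Suppose that the lemma fails with these $C_0$ and $\gamma$. Then there are $v_k,G_k,g_k$ which satisfy the hypotheses with $L_0=k$ and $\delta_0=1/k$ but not the conclusion. Write $\beta_k$ for $\beta_{G_k}(\cdot,0)$. These functions are uniformly bounded, so $\|\beta_k\|_{L^s(B_1)}\to0$.

For $y\in\overline B_{1/2}$ and $r\le1/2$, Lemma \ref{osc} and (S3) give
\[
\osc_{B_{r/2}(y)}v_k\le\osc_{B_r(y)}v_k-c\min\Big\{\osc_{B_r(y)}v_k,\,rk\Big\}+Cr^{2-n/s}/k .
\]
Thus $\omega(r):=\limsup_k\sup_y\osc_{B_r(y)}v_k$ satisfies $\omega(r/2)\le(1-c)\omega(r)$. It follows that $(v_k)$ is equicontinuous on $\overline B_{1/2}$. Along a subsequence, $v_k\to v$ uniformly there, and $G_k(0,\cdot)\to\bar G$ locally uniformly, with $\bar G$ elliptic.

We claim that $\bar G(D^2v)=0$ in $B_{1/2}$ in the viscosity sense. Let $P$ be a quadratic polynomial such that $v-P$ has a strict local maximum in $B_{1/2}$, and suppose that $\bar G(D^2P)=-2\eps<0$. Let $w_k$ be the corrector of $g_k+\|D^2P\|\beta_k$. Then $w_k\to0$ uniformly, so $v_k-(P+w_k)$ has a local maximum in $B_{1/2}$ for large $k$. On the other hand, for large $k$ and a.e.\ in $B_1$,
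\begin{gather*}
|D(P+w_k)|\le C(P)+C_*\I g_k\le k+C_*\I g_k,\\
G_k(x,D^2P+D^2w_k)\le G_k(0,D^2P)+\|D^2P\|\beta_k+\M^+(D^2w_k)\le-g_k-\eps .
\end{gather*}
This is a contradiction, so $v$ is a subsolution. The supersolution property is symmetric.

The tangent plane $\ell$ of $v$ at $0$ now satisfies $|v-\ell|\le\frac14\gamma^{1+\alpha}$ in $B_\gamma$. Hence the conclusion holds for $v_k$ when $k$ is large, a contradiction.
\end{proof}

\section{Regularity under small oscillation}\label{s4}

\begin{prop}\label{small}
There are universal $M\ge C_*$ and $\theta_1>0$ with the following property. Let $G$ have oscillation at most $\theta_1$ in $B_1$, and let
\[
u\in\Sc_{B_1}\big(G,g,M(1+\I g)\big),\qquad u(0)=0,\qquad\osc_{B_1}u\le1,\qquad\|g\|_{L^p(B_1)}\le1 .
\]
Then $|Du|\le C(1+\I g)$ a.e.\ in $B_{1/2}$. Moreover, the estimates (i)--(iv) of Theorem \ref{main} hold with $\Omega'=B_{1/4}$, $W=1$ and a universal $C$.
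\end{prop}

\begin{proof}
Take $\theta_1=\min\{\delta_0,\theta_*\}$. None of the constants $C$ below depends on $M$.

\medskip
\noindent{\bf Step 1: Iteration.} Fix $x_0\in B_{1/2}$. Put $\rho_k=\gamma^k/2$, $B^k=B_{\rho_k}(x_0)$, and
\[
a_k=\rho_k^{1-n/s}\|g\|_{L^s(B^k)},\qquad e_0=2+\frac{a_0}{\delta_0},\qquad e_{k+1}=\frac{\gamma^\alpha}2e_k+\frac{a_{k+1}}{\delta_0}.
\]
If $y\in B^k$, $j\le k$ and $2\rho_j<\rho<4\rho_j$, then $B^j\subset B_\rho(y)$, and so $a_j\le C\rho_j(\fint_{B_\rho(y)}g^s)^{1/s}$. The intervals $(2\rho_j,4\rho_j)$ are disjoint. Therefore
\begin{equation}\label{sum}
\sum_{j\le k}e_j\le C\Big(1+\sum_{j\le k}a_j\Big)\le C\big(1+\I g(y)\big)\qquad\text{for \emph{every} }y\in B^k .
\end{equation}

We construct affine functions $\ell_k$ such that
\begin{equation}\label{ind}
\|u-\ell_k\|_{L^\infty(B^k)}\le\rho_ke_k,\qquad|D\ell_k|\le C_0\sum_{j<k}e_j .
\end{equation}
Start with $\ell_0=u(x_0)$, and assume \eqref{ind} for some $k$. By \eqref{sum}, if $M$ is a sufficiently large universal constant, then
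\[
|D\ell_k|+L_0e_k+C_*\I g\le M(1+\I g)\quad\text{in }B^k .
\]
By (S2) and (S3), the function $v(x)=(u-\ell_k)(x_0+\rho_kx)/(\rho_ke_k)$ belongs to $\Sc_{B_1}(\tilde G,\tilde g,L_0+C_*\I\tilde g)$, where $\|\tilde g\|_{L^s(B_1)}=a_k/e_k\le\delta_0$. Lemma \ref{approx} provides $\ell$, and we set
\[
\ell_{k+1}(x)=\ell_k(x)+\rho_ke_k\,\ell\big((x-x_0)/\rho_k\big).
\]
Then $|D\ell_{k+1}-D\ell_k|\le C_0e_k$, and $|u-\ell_{k+1}|\le\frac12\gamma^\alpha\rho_{k+1}e_k\le\rho_{k+1}e_{k+1}$ in $B^{k+1}$. This proves \eqref{ind}.

\medskip
\noindent{\bf Step 2: First order estimates.} If $\rho_{k+1}\le|x-x_0|<\rho_k$, then \eqref{sum} and \eqref{ind} give
\begin{equation}\label{point}
|u(x)-u(x_0)|\le C|x-x_0|\Big(1+\sum_{j\le k}a_j\Big)\le C|x-x_0|\big(1+\I g(x_0)\big).
\end{equation}
By Lemma \ref{pot}, the difference quotients of $u$ are bounded in $L^{p^\sharp}(B_{1/2})$. Hence $u\in W^{1,p^\sharp}(B_{1/2})$ and $|Du|\le C(1+\I g)$ a.e. For $p<n$, Morrey's embedding $W^{1,p^*}\subset C^{0,2-n/p}$ completes the proof of (i).

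Let $p=n$, and put $d_i=\|g\|_{L^n(B^i\setminus B^{i+1})}$. H\"older's inequality on each annulus gives
\[
a_j\le C\sum_{i\ge j}\gamma^{(i-j)(n/s-1)}d_i .
\]
Since $s<n$, Young's convolution inequality yields $\sum_ja_j^n\le C\sum_id_i^n\le C$. Hence $\sum_{j\le k}a_j\le C(k+1)^{1-1/n}$, and (ii) follows from \eqref{point}.

Let $p>n$. Then $a_k\le C\rho_k^{1-n/p}\le C\rho_k^\alpha$, so $e_{k+1}\rho_{k+1}^{-\alpha}\le\frac12e_k\rho_k^{-\alpha}+C$. Thus $e_k\le C\rho_k^\alpha$. By \eqref{ind}, $u$ is approximated in $B^k$ by affine functions of bounded slope with error $C\rho_k^{1+\alpha}$, uniformly in $x_0$. This is (iii).

\medskip
\noindent{\bf Step 3: Hessian estimate.} Let $G$ be convex or concave. Fix a smooth $0\le\chi\le1$ with $\chi=0$ in $B_{1/4}$ and $\chi=1$ outside $B_{1/2}$. For $\eps>0$, put
\[
\psi=\eps+3\chi,\qquad A=1+\max_\pm\sup|\M^\pm(D^2\psi)|,\qquad\zeta(t)=\max\{-1,\min\{t,1\}\}.
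\]
There is $v\in W^{2,p}(B_1)$ such that
\[
G(x,D^2v)=(g+A)\,\zeta\Big(\frac{v-u}\psi\Big)\ \text{ a.e. in }B_1,\qquad v=0\ \text{ on }\partial B_1 .
\]
Indeed, replace $v$ on the right-hand side by $z\in C(\overline B_1)$. The map $z\mapsto v$ has bounded range in $W^{2,p}(B_1)$ by Proposition \ref{known}(iii), and it is continuous in $C(\overline B_1)$ by Proposition \ref{known}(ii). So Schauder's theorem applies.

We have $\|v\|_{W^{2,p}(B_1)}\le C$, independently of $\eps$. By the Sobolev embedding there is a universal $d\le1/2$ such that $|v|\le1$ outside $B_{1-d}$. There $|u-v|\le2<\psi$. Consequently the open set $U=\{u>v+\psi\}$ is contained in $B_{1-d}$. After enlarging $M$, we get from \eqref{gradpot} that, a.e.\ in $U$,
\[
|D(v+\psi)|\le C(1+\I g)\le M(1+\I g),\qquad G(x,D^2(v+\psi))\le-g-1 .
\]
If $U$ were nonempty, $u-(v+\psi)$ would attain its maximum in $U$, which is impossible. Thus $u\le v+\psi$, and likewise $u\ge v-\psi$. In particular $|u-v|\le\eps$ in $B_{1/4}$. Letting $\eps\to0$ proves (iv).
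\end{proof}

\section{General regularity theory}\label{s5}

\subsection{Admissible scales}

Let $\delta\in(0,1]$ be a small universal constant, to be fixed in the next proof. We call a pair $(r,t)$ of positive numbers \emph{admissible} if on each ball $B\subset\Omega$ of radius $r$ there is $g\in L^p_+(B)$ such that
\begin{equation}\label{adm}
H\big(x,M(t+\I g)\big)+|f|\le g\ \text{ a.e. in }B,\qquad r^{1-n/p}\|g\|_{L^p(B)}\le\delta t .
\end{equation}
This notion does not involve the solution. From now on $\theta=2^{-n}\theta_1$.

\begin{prop}[{\bf The alternative}]\label{alt}
Let $u$ solve \eqref{eq} under (A1). Let $(r,t)$ be admissible and $\overline B_r(x_0)\subset\Omega$.
\begin{enumerate}[(a)]
\item If $\osc_{B_r(x_0)}u\ge rt$, then $\osc_{B_{r/2}(x_0)}u\le\osc_{B_r(x_0)}u-c_0rt$, with a universal $c_0\in(0,1)$.
\item If $\osc_{B_r(x_0)}u\le rt$, (A3) holds and $r\le r_0$, then $\tilde u=(u(x_0+r\,\cdot)-u(x_0))/(rt)$ satisfies the conclusions of Proposition \ref{small}.
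\end{enumerate}
\end{prop}

\begin{proof}
By (S1)--(S3), $\tilde u\in\Sc_{B_1}(\tilde G,\tilde g,M(1+\I\tilde g))$ with $\|\tilde g\|_{L^p(B_1)}\le\delta$. In case (a), Lemma \ref{osc} with $L=1$ shows that the oscillation of $\tilde u$ drops by at least $c-C\delta$. We fix $\delta$ so that this is at least $c_0:=c/2$. If $p>n$, we also take $\delta$ so small that $\|\tilde g\|_{L^p(B_1)}\le\delta$ implies $\I\tilde g\le1$ in $B_1$, by Lemma \ref{pot}.

In case (b), $\tilde G$ has oscillation at most $2^n\theta=\theta_1$ in $B_1$, and Proposition \ref{small} applies.
\end{proof}

\begin{lem}\label{power}
Assume (A2). There is $\delta_1>0$, depending only on universal constants and the exponents, such that $(r,t)$ is admissible whenever
\begin{equation}\label{three}
r^{1-n/\varrho}\sup_x\|b\|_{L^\varrho(B_r(x))}\le\delta_1,\qquad t^{m-1}\K_\mu(r)\le\delta_1,\qquad r^{1-n/p}\|f\|_{L^p(\Omega)}\le\delta_1t .
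\end{equation}
\end{lem}

\begin{proof}
The scaling (S3) replaces $b$, $\mu$, $f$ by $rb$, $rt^{m-1}\mu$, $rf/t$, evaluated at $x_0+rx$. So we may assume that $B=B_1$, $t=1$, and that $\|b\|_{L^\varrho}$, $\|\mu\|_{L^q}$ and $\|f\|_{L^p}$ are at most $\delta_1$ on $B_1$. Define
\[
g_0=0,\qquad g_{k+1}=H\big(x,M(1+\I g_k)\big)+|f|\quad\text{in }B_1 .
\]
This sequence is nondecreasing. If $\|g_k\|_{L^p}\le\delta$, then Lemma \ref{pot} gives $\|M(1+\I g_k)\|_{L^{p^\sharp}(B_1)}\le C$. By (A2) and H\"older's inequality, $\|g_{k+1}\|_{L^p}\le C\delta_1\le\delta$ if $\delta_1$ is small. By monotone convergence, $g=\lim g_k$ satisfies \eqref{adm}.
\end{proof}

\subsection{Optimal regularity: Proof of Theorem \ref{main}}\label{s52}

We may assume $W>0$ and replace $u$ by $u/W$. This leaves $b$ and $\beta$ unchanged and replaces $\mu$ by $W^{m-1}\mu$. Now $\|u\|_{L^\infty}\le1$ and $\|f\|_{L^p}\le1$. If $m<1$, then $\|\mu\|_{L^q}\le1$. If $m>1$, then $\K_\mu\le\K$, where $\K$ is $W_0^{m-1}$ times the given majorant; it is positive, nondecreasing and satisfies (N).

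Let $r_j=2^{-j}$. Choose $j_0\ge1$ such that $r_{j_0}<\min\{r_0,\dist(\Omega',\partial\Omega)\}$ and the first condition in \eqref{three} holds for $r\le r_{j_0}$. This is possible because $n\le\varrho<\infty$.

\medskip
\noindent{\bf Case $m\le1$.} For all large $t$ the pair $(r_{j_0},t)$ is admissible and $r_{j_0}t\ge2$. So Proposition \ref{alt}(b) applies at every $x_0\in\overline{\Omega'}$, and a covering argument finishes the proof.

\medskip
\noindent{\bf Case $m>1$.} Put
\[
\eps_j=r_j\Big(\frac{\delta_1}{\K(r_j)}\Big)^{\frac1{m-1}},\qquad\eta_j=\frac{r_j^{2-n/p}}{\delta_1}.
\]
Since $p>n/2$, we have $\sum\eta_j<\infty$. Since $\K$ is nondecreasing, $\eps_j\ge c\int_{r_j}^{2r_j}\K^{-1/(m-1)}dr$. Hence (N) gives $\sum\eps_j=\infty$. By Lemma \ref{power},
\begin{equation}\label{window}
(r_j,t)\ \text{ is admissible whenever }\ j\ge j_0\ \text{ and }\ \eta_j\le r_jt\le\eps_j .
\end{equation}
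Choose $J$ such that $c_0\sum_{j=j_0}^J(\eps_j-\eta_j)>2$. Fix $x_0\in\overline{\Omega'}$ and write $\omega_j=\osc_{B_{r_j}(x_0)}u$. We claim that
\begin{equation}\label{good}
\max\{\omega_j,\eta_j\}\le\eps_j\quad\text{for some }j\in[j_0,J].
\end{equation}
Suppose not. Then $\omega_{j+1}\le\omega_j-c_0(\eps_j-\eta_j)$ for each such $j$. This is trivial if $\eta_j>\eps_j$, and otherwise it follows from Proposition \ref{alt}(a) with $t=\eps_j/r_j$. Summing gives $\omega_{J+1}<0$, which is absurd.

For $j$ as in \eqref{good}, Proposition \ref{alt}(b) applies with $r=r_j\ge r_J$ and $t=\eps_j/r_j\le\eps_J/r_J$. These two bounds are independent of $x_0$ and $u$. We obtain (i)--(iv) in $B_{r_J/4}(x_0)$ with uniform constants, and we conclude by covering. \qed

\subsection{Measurable operators: Proof of Theorem \ref{meas}}

We keep the notation of Section \ref{s52}, omitting the restriction involving $r_0$. Proposition \ref{alt}(a) does not use (A3). If $\min\{\omega_j,\eps_j\}\ge\eta_j$, we apply it with $r_jt=\min\{\omega_j,\eps_j\}$, which is allowed by \eqref{window}. Otherwise we use $\omega_{j+1}\le\omega_j$. In both cases
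\begin{equation}\label{rec}
\omega_{j+1}\le\omega_j-c_0\min\{\omega_j,\eps_j\}+c_0\eta_j,\qquad j\ge j_0 .
\end{equation}
If $\omega_k\ge\bar\omega>0$, then $\sum_{j=j_0}^{k-1}\min\{\bar\omega,\eps_j\}\le2/c_0+\sum\eta_j$. The series $\sum\min\{\bar\omega,\eps_j\}$ diverges, so $k$ is bounded in terms of $\bar\omega$ and the data. This gives the modulus of continuity.

Under \eqref{log} we may take $\eps_j=c/(1+j\log2)$. Choose $\alpha_0\in(0,2-n/p]$ with $2^{-\alpha_0}\ge1-c_0/2$. Enlarge $j_0$ so that $\eps_{j+1}\ge2^{-\alpha_0}\eps_j$ and $\eta_j\le\eps_j/2$ for $j\ge j_0$. By \eqref{good}, $\omega_i\le\eps_i$ for some $i\in[j_0,J]$.

For $j\ge i$, the numbers $\sigma_j=2^{-\alpha_0(j-i)}\eps_i$ satisfy $2\eta_j\le\sigma_j\le\eps_j$. If $\omega_j\le\sigma_j$, then \eqref{rec} gives $\omega_{j+1}\le(1-c_0/2)\sigma_j\le\sigma_{j+1}$. Hence $\omega_j\le Cr_j^{\alpha_0}$ for all $j\ge J$. \qed

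\subsection{General Hamiltonians: Proof of Theorem \ref{nagumo}}

Define $\eta\in(0,1)$ by $\eta^{1-n/p}=\delta/(2M)$. We first show that $(r,t/(2M))$ is admissible whenever $r<\eta R(t)$. On a ball $B$ of radius $r$, take $g=H(\cdot,t)+|f|$. Since $r/\eta<R(t)$,
\[
r^{1-n/p}\|g\|_{L^p(B)}\le\eta^{1-n/p}t=\delta\,\frac t{2M}.
\]
By the choice of $\delta$, we have $\I g\le t/(2M)$ in $B$. So \eqref{adm} holds, with $t/(2M)$ in place of $t$.

Now let $\Theta>0$ satisfy
\begin{equation}\label{Theta}
\int_0^\Theta\min\{R(t),d\}\,dt>\frac{4M}{c_0\eta}\osc_{B_d(x_0)}u .
\end{equation}
Such a $\Theta$ exists because $R\le1$ and $\int_0^\infty R=\infty$. Put $r_j=2^{-j}d$ and $\Sigma_j=\{t\in(0,\Theta]:\eta R(t)>r_j\}$. When $\Sigma_j\ne\emptyset$, choose $t_j\in\Sigma_j$ with $t_j\ge|\Sigma_j|/2$. Otherwise put $t_j=0$. Then
\[
\eta\int_0^\Theta\min\{R,d\}\,dt\le\int_0^d\big|\{t\in(0,\Theta]:\eta R(t)>r\}\big|\,dr\le\sum_{j\ge1}r_j|\Sigma_j|\le2\sum_{j\ge1}r_jt_j .
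\]
Suppose that Proposition \ref{alt}(a) applied to $(r_j,t_j/(2M))$ for every $j$ with $t_j>0$. We would get $\frac{c_0}{2M}\sum r_jt_j\le\osc_{B_d(x_0)}u$, contradicting \eqref{Theta}. Hence (b) applies for some $j$. It shows that $u$ is $C^{1,\alpha}$ near $x_0$ and that $|Du(x_0)|\le Ct_j\le C\Theta$.

Consequently \eqref{Theta} fails for every $\Theta<|Du(x_0)|/C$. This is \eqref{nagineq}. \qed

\section{Sharpness and examples}\label{s6}

In this section $m>1$, and $p,q$ are as in (A2). The operator in \eqref{model} satisfies (A1) with $H=|a|t^m$, and (A3) with $\theta=0$. For $m\le2$ it also satisfies the Lipschitz-type structure inequality of \cite{dSN}, with coefficient $m|a|$.

\begin{lem}\label{visc}
Let $u\in C(B_1)\cap C^{1,1}_{\rm loc}(B_1\setminus\{0\})$ solve $\Delta u+a|Du|^m=0$ a.e., with $a\in L^\infty_{\rm loc}(B_1\setminus\{0\})$ and $u(0)=0$. Suppose that $\limsup_{x\to0}\pm u(x)|x|^{-\tau}>0$ for both signs and for some $0<\tau<\min\{1,2-n/p\}$. Then $u$ is an $L^p$-viscosity solution in $B_1$.
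\end{lem}

\begin{proof}
Every $\varphi\in W^{2,p}_{\rm loc}$ is H\"older continuous with an exponent larger than $\tau$. So $u-\varphi$ has no local extremum at $0$.

Suppose that $v=u-\varphi$ has a local maximum at $x_0\ne0$, and that $\Delta\varphi+a|D\varphi|^m\le-\eps$ a.e.\ near $x_0$. There we have
\[
\Delta v+B|Dv|\ge\eps,\qquad B=C(1+|D\varphi|^{m-1}).
\]
If $p<n$, then (A2) gives $(m-1)/p^*\le1/n-1/q<1/n$. Thus, for all $p$, we have $B\in L^Q_{\rm loc}$ for some $Q>n$. Also $v\in W^{1,2}_{\rm loc}$. By the strong maximum principle for weak subsolutions with a drift in $L^Q$, $Q>n$ (see \cite{Tru}), $v$ is constant near $x_0$. This contradicts $\eps>0$. Minima are treated in the same way.
\end{proof}

\subsection{Necessity: Proof of Theorem \ref{sharp}}

Write $\K=\K_\mu$. This function is positive and nondecreasing. Covering a ball by smaller ones shows that
\begin{equation}\label{cover}
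\K(\rho)/\rho\le C\,\K(r)/r\qquad\text{for }r\le\rho .
\end{equation}
Since (N) fails, Remark \ref{range}(a) gives $q(2-m)<n$. Fix $\kappa$ with $\max\{2-m,0\}<\kappa<n/q$.

\medskip
\noindent{\bf Step 1: The radial profile.} Let $E_0(\sigma)=e^\sigma\K(e^\sigma)^{-1/(m-1)}$ for $\sigma\le1$, and $E_0(\sigma)=0$ for $\sigma>1$. The failure of (N) means that $E_0\in L^1(\R)$. Let $E$ be the convolution of $E_0$ with $(1+\sigma^2)^{-1}$. Then $E$ is smooth, positive and integrable, and it inherits from the kernel the bounds
\begin{equation}\label{slow}
|E'|\le E,\qquad|E''|\le6E,\qquad E(\sigma')\le2\big(1+(\sigma-\sigma')^2\big)E(\sigma).
\end{equation}
Since $\K$ is nondecreasing,
\begin{equation}\label{dom}
E(\sigma)\ge\frac12\int_{\sigma-1}^\sigma E_0\ge\frac16E_0(\sigma)\qquad\text{for }\sigma\le1 .
\end{equation}
For $h_0\in\{0,1\}$, put $h(\sigma)=h_0+\int_{-\infty}^\sigma E$ and $k=h/E$. From $|E'|\le E$ we get $h\ge E$, that is, $k\ge1$. As $k'=1-kE'/E$, we also have $|k'|\le2k$ and $|k''|\le9k$.

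\medskip
\noindent{\bf Step 2: The angular profile.} Let
\[
\nu=\max\Big\{1,\frac1{m-1}\Big\},\qquad\eta=8^{-\nu-2},\qquad\Psi(y)=\int_y^2t^{-\nu}dt\quad(0<y\le2).
\]
Since $\nu\ge1$, the function $\Psi$ decreases from $\infty$ to $0$, and
\begin{equation}\label{Psi}
y^\nu\Psi(y)\le y\log(2/y)\le1 .
\end{equation}
Define $y_0=y_0(\sigma)\in(0,1]$ by $\Psi(y_0)=k(\sigma)/\eta$. Differentiating twice and using \eqref{Psi},
\[
|y_0'|\le2y_0^\nu\Psi(y_0)\le2y_0\log(2/y_0)\le2,\qquad|y_0''|\le\nu\frac{(y_0')^2}{y_0}+9y_0^\nu\Psi(y_0)\le C .
\]
For $0\le\zeta\le1$, set
\[
U(\sigma,\zeta)=h(\sigma)-\eta E(\sigma)\Psi(y),\qquad y=\zeta+y_0(\sigma)\in(0,2].
\]
Then $U(\sigma,0)=0$ and $0\le U\le h$. By \eqref{Psi}, $U\ge h/2$ when $\zeta\ge1/2$. Direct differentiation gives
\begin{equation}\label{derU}
U_\zeta=\eta Ey^{-\nu},\qquad|U_\sigma-E|\le3\eta Ey^{-\nu},\qquad|DU|+|D^2U|\le CEy^{-\nu-1}.
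\end{equation}
It follows that
\begin{equation}\label{low}
\zeta U_\sigma+(1-\zeta^2)U_\zeta\ge E\big[\zeta+\eta y^{-\nu}(1-\zeta^2-3\zeta)\big]\ge\tfrac12\eta Ey^{-\nu}.
\end{equation}
Indeed, $1-\zeta^2-3\zeta\ge\frac12$ if $\zeta\le\frac18$. If $\zeta\ge\frac18$, then $\eta y^{-\nu}\le\frac1{64}$ and the bracket is at least $\frac18-\frac3{64}$.

\medskip
\noindent{\bf Step 3: The solutions and their coefficients.} For $\eps\in[0,1]$ and $x\in\overline B_1$, put
\[
\rho=\sqrt{|x|^2+\eps^2},\qquad z=x_1/\rho,\qquad u(x)=\sgn(z)\,U(\log\rho,|z|).
\]
Since $U(\sigma,0)=0$, the function $u$ is locally $C^{1,1}$ wherever $\rho>0$. We have $\partial_1\log\rho=z/\rho$ and $\partial_1z=(1-z^2)/\rho$. Thus \eqref{derU} and \eqref{low} yield
\[
\partial_1u\ge\frac{\eta E}{2\rho}\,y^{-\nu},\qquad|D^2u|\le\frac{CE}{\rho^2}\,y^{-\nu-1}.
\]
Define $a=-\Delta u/|Du|^m$. Because $\nu(m-1)\ge1$ and $y\le2$,
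\[
|a|\le C\Phi(\rho),\qquad\Phi(\rho):=\rho^{m-2}E(\log\rho)^{1-m}.
\]
By \eqref{dom}, $\Phi(\rho)\le C\K(\rho)/\rho$. Fix $r\le1$. If $\rho\ge r$, then $\Phi(\rho)\le C\K(r)/r$ by \eqref{cover}. If $\rho\le r$, then \eqref{slow} gives
\[
\Phi(\rho)\le C\Phi(r)\Big(\frac r\rho\Big)^{2-m}\Big(1+\log^2\frac r\rho\Big)^{m-1}\le C\,\frac{\K(r)}r\Big(\frac r\rho\Big)^\kappa .
\]
As $\rho\ge|x|$, we conclude that
\[
|a(x)|\le C\,\frac{\K(r)}r\Big(1+\Big(\frac r{|x|}\Big)^\kappa\Big)\quad\text{a.e. in }B_1 .
\]
Since $\kappa q<n$, integrating over any ball of radius $r$ gives $\K_a(r)\le C\K(r)$, with $C$ independent of $r$, $\eps$ and $h_0$. Multiplying $u$ by a constant $A$ multiplies $a$ by $A^{1-m}$. So a fixed large $A$ achieves $\K_a\le\K$ on $(0,1]$.

\medskip
\noindent{\bf Step 4: Conclusion.} Let $\mathbf e=(1,0,\dots,0)$. For (i), take $h_0=\eps=0$ and set $u(0)=0$. Then $|u(x)|\le h(\log|x|)\to0$ as $x\to0$, so $u$ is continuous. By \eqref{slow},
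\[
\pm u(\pm r\mathbf e)\ge\tfrac12h(\log r)\ge\tfrac12E(\log r)\ge\frac c{1+\log^2r}.
\]
Thus $u$ is not H\"older continuous at $0$. It is an $L^p$-viscosity solution by Lemma \ref{visc}.

For (ii), take $h_0=1$ and $\eps=1/j$, $j\ge2$. Then $u_j\in C^{1,1}(\overline B_1)$, $a_j$ is bounded, and $|u_j|\le h(1)$. However, $u_j(0)=0$ while $u_j(\mathbf e/j)\ge1/2$. \qed

\subsection{Coefficients of one sign}

\begin{example}\label{signed}
Let $n\ge3$ and $q(2-m)<n$. We give a continuous $L^p$-viscosity solution of $\Delta u+\mu(x)|Du|^m=0$, with a \emph{positive} $\mu\in L^q(B_1)$, which does not belong to $C^{0,\tau'}$ for any $\tau'>\tau$. Here $\tau>0$ may be arbitrarily small.

Choose $\tau<\min\{1,2-n/p\}$ with $q(2-m+\tau(m-1))<n$. For $x=(x_1,x')$ and a small $\eta\in(0,1)$, put
\[
u=\eta^{\tau/2}|x|^\tau-\rho^\tau,\qquad\rho=\big(\eta^2x_1^2+|x'|^2\big)^{1/2}\le|x| .
\]
Away from the origin, $\Delta\rho^\tau\ge\tau(n-3+\tau)\rho^{\tau-2}\ge\tau^2|x|^{\tau-2}$. So $\Delta u<0$ there if $\eta$ is small. The function $u$ is positive on the $x_1$-axis and negative on $\{x_1=0\}$, except at the origin.

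If $x'\ne0$, then $D_{x'}u=\tau(\eta^{\tau/2}|x|^{\tau-2}-\rho^{\tau-2})x'\ne0$. On the axis, $x\cdot Du=\tau u\ne0$. Hence $\mu=-\Delta u/|Du|^m$ is positive and smooth away from $0$. It is homogeneous of degree $m-2-\tau(m-1)$, so $\mu\in L^q(B_1)$. Lemma \ref{visc} shows that $u$ is an $L^p$-viscosity solution.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{BW} Brezis, H.; Wainger, S. \emph{A note on limiting cases of Sobolev embeddings and convolution inequalities.} Comm. Partial Differential Equations 5 (1980), 773--789.

\bibitem{Caf} Caffarelli, L.A. \emph{Interior a priori estimates for solutions of fully nonlinear equations.} Ann. of Math. (2) 130 (1989), 189--213.

\bibitem{CC} Caffarelli, L.A.; Cabr\'e, X. \emph{Fully nonlinear elliptic equations.} Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CCKS} Caffarelli, L.A.; Crandall, M.G.; Kocan, M.; \'Swi\k{e}ch, A. \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients.} Comm. Pure Appl. Math. 49 (1996), 365--397.

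\bibitem{dSN} da Silva, J.V.; Nornberg, G. \emph{Regularity estimates for fully nonlinear elliptic PDEs with general Hamiltonian terms and unbounded ingredients.} Calc. Var. Partial Differential Equations 60 (2021); arXiv:2012.10317. Numbering refers to the December 2020 version.

\bibitem{DKM} Daskalopoulos, P.; Kuusi, T.; Mingione, G. \emph{Borderline estimates for fully nonlinear elliptic equations.} Comm. Partial Differential Equations 39 (2014), 574--590.

\bibitem{Esc} Escauriaza, L. \emph{$W^{2,n}$ a priori estimates for solutions to fully nonlinear equations.} Indiana Univ. Math. J. 42 (1993), 413--423.

\bibitem{Gof} Goffi, A. \emph{Interior H\"older and Calder\'on--Zygmund estimates for fully nonlinear equations with natural gradient growth.} arXiv:2312.03522.

\bibitem{Hed} Hedberg, L.I. \emph{On certain convolution inequalities.} Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{IS} Imbert, C.; Silvestre, L. \emph{Estimates on elliptic equations that hold only where the gradient is large.} J. Eur. Math. Soc. 18 (2016), 1321--1338.

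\bibitem{IL} Ishii, H.; Lions, P.-L. \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.} J. Differential Equations 83 (1990), 26--78.

\bibitem{KS1} Koike, S.; \'Swi\k{e}ch, A. \emph{Existence of strong solutions of Pucci extremal equations with superlinear growth in $Du$.} J. Fixed Point Theory Appl. 5 (2009), 291--304.

\bibitem{KS2} Koike, S.; \'Swi\k{e}ch, A. \emph{Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients.} J. Math. Soc. Japan 61 (2009), 723--755.

\bibitem{Kry} Krylov, N.V. \emph{Linear and fully nonlinear elliptic equations with $L_d$-drift.} Comm. Partial Differential Equations 45 (2020).

\bibitem{LWZ} Lian, Y.; Wang, L.; Zhang, K. \emph{Pointwise regularity for fully nonlinear elliptic equations in general forms.} arXiv:2012.00324.

\bibitem{Nag} Nagumo, M. \emph{\"Uber die Differentialgleichung $y''=f(x,y,y')$.} Proc. Phys.-Math. Soc. Japan 19 (1937), 861--866.

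\bibitem{Nor} Nornberg, G. \emph{$C^{1,\alpha}$ regularity for fully nonlinear elliptic equations with superlinear growth in the gradient.} J. Math. Pures Appl. 128 (2019), 297--329.

\bibitem{Poh} Pohozaev, S.I. \emph{On equations of the form $\Delta u=f(x,u,Du)$.} Math. USSR-Sb. 41 (1982), 269--280.

\bibitem{Sav} Savin, O. \emph{Small perturbation solutions for elliptic equations.} Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Ser} Serrin, J. \emph{The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables.} Philos. Trans. Roy. Soc. London Ser. A 264 (1969), 413--496.

\bibitem{Sir10} Sirakov, B. \emph{Solvability of uniformly elliptic fully nonlinear PDE.} Arch. Ration. Mech. Anal. 195 (2010), 579--607.

\bibitem{Sir18} Sirakov, B. \emph{Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE.} Int. Math. Res. Not. 2018, no. 24, 7457--7482; arXiv:1608.01359.

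\bibitem{Sw97} \'Swi\k{e}ch, A. \emph{$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations.} Adv. Differential Equations 2 (1997), 1005--1027.

\bibitem{Sw20} \'Swi\k{e}ch, A. \emph{Pointwise properties of $L^p$-viscosity solutions of uniformly elliptic equations with quadratically growing gradient terms.} Discrete Contin. Dyn. Syst. 40 (2020), 2945--2962.

\bibitem{Tei} Teixeira, E.V. \emph{Universal moduli of continuity for solutions to fully nonlinear elliptic equations.} Arch. Ration. Mech. Anal. 211 (2014), 911--927.

\bibitem{Tru} Trudinger, N.S. \emph{Linear elliptic operators with measurable coefficients.} Ann. Scuola Norm. Sup. Pisa (3) 27 (1973), 265--308.

\bibitem{Win} Winter, N. \emph{$W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations.} Z. Anal. Anwend. 28 (2009), 129--164.

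\end{thebibliography}
}

\end{document}
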